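# Exact nucleation exponents and stick-slip amplitude of a velocity-weakening elastic line with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered interfaces that weaken upon sliding alternate between avalanches and system-spanning slip. De Geus and Wyart [1] obtained the size dependence of the stick-slip amplitude from a scaling argument with three fitted exponents. Here we solve this problem for a short-range spring-block line with random static and kinetic friction, obeying Newton's equation with any mass and any positive damping. We prove that (i) nucleation is critical exactly at the minimum of the flow curve, with $\tau_\ell=3/2$, $\nu=2$, $\zeta=3/2$ and an explicit scaling function, and that (ii) for an armouring exponent $\theta>2$, the amplitude scales as $L^{-1/(\theta+2)}$ and follows a Weibull law of modulus $\theta+2$. We also prove that (iii) if only the static friction is random, the amplitude exceeds every negative power of $L$, so that the proposed scaling law fails.

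## 1 Introduction

Faults, dry contacts and crack fronts are elastic objects dragged through a random environment. When their motion is overdamped, one configuration cannot overtake another [2]. This no-passing rule underlies the theory of depinning [3].

At weak damping the rule is lost. If the resistance also drops once sliding starts, the response is stick-slip: the force builds up while small avalanches occur, until one of them runs away. One would like to know at which force this happens in a system of size $L$. Three lines of work bear on this question.

*Approach A: overshoots and ageing.* Inertia can be mimicked by transient stress overshoots [4,5], and weakening by ageing or relaxation rules. Recent work clarified when such models show stick-slip and spanning events [6–8]. *Limitation A1:* the solutions are mean-field, while finite dimensions are studied by simulations and scaling arguments.

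*Approach B: random stress drop.* Rundle et al. [9] and Ampuero et al. [10] related the arrest of a rupture in a heterogeneous stress field to random walks. We borrow this idea. *Limitation B1:* the arrest criterion is not derived from the inertial equation of motion.

*Approach C: nucleation by critical avalanches.* Building on [11,12], de Geus and Wyart [1] argue that avalanche extensions follow $P(\ell)\sim\ell^{-\tau_\ell}$ at a force $f_c$ near the minimum $f_{\min}$ of the flow curve. Avalanches run away beyond $\ell_c\sim(f-f_c)^{-\nu}$. Slip leaves the interface "armoured", so that a force increment $\Delta f$ triggers only $n_a\sim L\,\Delta f^{\theta'+1}$ avalanches. Equating the largest of them to $\ell_c$ gives their main result,

$$\Delta f\sim L^{-1/[\theta'+1+\nu(\tau_\ell-1)]}.\tag{1}$$

*Limitation C1:* the critical point is inferred from numerics, which cannot resolve $f_c-f_{\min}$. *Limitation C2:* the three exponents are fitted. *Limitation C3:* the argument gives neither the distribution of $\Delta f$ nor conditions for its validity.

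In this work we address these limitations for a Newtonian line of Burridge–Knopoff type [13], in which a friction law replaces the pinning potential of [1]. We first derive $f_c$, $\tau_\ell$, $\nu$ and the roughness exponent $\zeta$. We then obtain the limit distribution of $\Delta f$, in which the armouring exponent is the only exponent left as an input. The key step is a bound on inertial overshoot that replaces the no-passing rule. To our knowledge, this is the first exact solution of this nucleation problem with short-range interactions and underdamped dynamics.

## 2 Model

**Dynamics.** We consider a ring of $L$ blocks with positions $u_i$, driven by a force $f$. Write $\nabla u_i=u_{i+1}-u_i$ and $\nabla^2u_i=\nabla u_i-\nabla u_{i-1}$. The load on block $i$ is $F_i=f+\nabla^2u_i$. An *intact* block does not move. A *broken* block obeys

$$m\ddot u_i=F_i-\kappa_i-\eta\dot u_i ,\tag{2}$$

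where $\kappa_i$ is its kinetic friction. As in [14], backward motion is forbidden: a broken block with zero velocity stays at rest while $F_i\le\kappa_i$. The constants $m>0$ and $\eta>0$ are arbitrary. Healing is slow, so broken blocks become intact only when the event is over.

**Disorder.** Each time a block breaks, it draws $\kappa_i$ from a density with mean $f_{\min}$ and variance $\sigma^2/2$. (Chains with random kinetic friction were simulated in [15].)

After an event, the blocks that broke and the two blocks bordering them draw new *margins* $x_i$. An intact block breaks when its load has grown by its margin. Armouring enters through the density of margins,

$$P(x)\simeq A\,x^\theta\quad(x\to0),\qquad\theta>0.$$

All draws are independent, and both densities have bounded support.

**Quasi-static loading.** We take the limit of a very soft driving spring. The force rises slowly between events and is constant during an avalanche.

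If all blocks break and $f$ exceeds $\bar\kappa=L^{-1}\sum_i\kappa_i$, the line reaches steady sliding with $f=\bar\kappa+\eta v$ (Appendix A). The force is then lowered adiabatically, and the line stops with $F_i=\kappa_i$. A cycle thus starts from loads $\kappa_i^0$, equal to the frictions of the last slip, and from fresh margins. In the first cycle the $\kappa^0_i$ are independent. The amplitude $\Delta f$ is the increase of $f$ up to the next spanning event.

For large $L$ the flow curve is $f=f_{\min}+\eta v$, whereas the mean static strength is $f_{\min}+\langle x\rangle$. The weakening branch is thus concentrated at $v=0$.

**Triggering.** To study a single event, we take an infinite line in this initial state and load it to $f=f_{\min}+\delta$. We condition all remaining margins to be positive and break block $0$. The extension $\ell$ is the number of blocks that break, and $\Pi(\delta)=\Pr(\ell=\infty)$ is the runaway probability.

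Throughout, $\simeq$ means that the ratio tends to one, and $\langle X;E\rangle$ is the average of $X$ times the indicator of $E$. Constants $C$ may depend on $m$, $\eta$ and the two densities.

## 3 Nucleation

We first show that an avalanche stops when a random walk returns close to zero. We then extract the exponents from a generating function.

**Force balance.** Let $s_i(t)$ be the slip during the event, and let $x_i$ now denote the margin remaining at its start. The stress drops

$$q_i=\delta+\kappa^0_i-\kappa_i$$

are independent, with mean $\delta$ and variance $\sigma^2$. Let $G$ bound both $|q_i|$ and $x_i$. Every block, broken or not, satisfies

$$\dot s_i\ge0,\qquad \dot s_i\,\big(m\ddot s_i+\eta\dot s_i-\nabla^2s_i-q_i\big)=0.\tag{3}$$

Let $Q_n$ be the sum of the stress drops of the first $n$ blocks to break, with ties resolved to the right. Which block breaks next, if any, is determined by the margins and by the stress drops already met. Hence $Q_n$ is a random walk with independent steps, independent of the margins. Given the margins, $\ell$ is a stopping time. We continue the walk beyond $\ell$ with fresh steps.

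If the event stops on the interval $a<i<b$, then $q_i+\nabla^2s_i\le0$ there (Appendix A). Summing, and using that blocks $a$ and $b$ have held,

$$Q_\ell\le s_{a+1}+s_{b-1}\le x_a+x_b\le2G.\tag{4}$$

**Inertial overshoot.** The difficulty is the converse. Kinetic energy could carry the rupture onward after $Q_n$ has turned negative, and so shift the threshold or change the exponents. Appendix B excludes this.

Choose $c,p>0$ with $\Pr(q_i\le-c,\ x_i\ge c)\ge p$. We show that there is an integer $W=W(m,\eta,G,c)$ such that, for all positive integers $n$ and $M$,

$$\Pr\Big(\min_{l\le\min(n,\ell)}Q_l<-2GWM\Big)\le2n\,(1-p^W)^M .\tag{5}$$

The walk therefore undershoots only logarithmically. Appendix C deduces that $\ell<\infty$ almost surely if $\langle q\rangle\le0$, and that for any drift and $n\ge2$,

$$\big\langle1+|Q_\ell|\,;\ n<\ell<\infty\big\rangle\le C\,n^{-1/2}\ln^3n .\tag{6}$$

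These bounds are uniform over all distributions of $q$ and $x$ with the same $G$, $c$ and $p$. In particular,

$$K=-\langle Q_\ell\rangle_{\delta=0}$$

is finite. Mass and damping will enter the results only through $K$.

**Generating function.** Take small $\delta,z\ge0$, not both zero. Let $\lambda>0$ solve $\langle e^{-\lambda q}\rangle=e^z$. Expanding to second order gives $\lambda\simeq(\delta+\sqrt{\delta^2+2\sigma^2z})/\sigma^2$.

Denote by $\langle\cdot\rangle_\lambda$ the average when the density of $q$ is multiplied by $e^{-\lambda q-z}$. By convexity of $\ln\langle e^{-\lambda q}\rangle$, the new drift is negative, so all events are finite. Changing the measure on each event $\{\ell=l\}$ gives the exact identity

$$1-\langle e^{-z\ell};\ell<\infty\rangle=\langle1-e^{\lambda Q_\ell}\rangle_\lambda .$$

Divide by $\lambda$ and let $\delta,z\to0$. By Eq. (4), $|1-e^{\lambda Q_\ell}|/\lambda\le e^{2\lambda G}|Q_\ell|$. Equation (6) then makes the contribution of $\ell>n$ uniformly small for large $n$.

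The contribution of $\ell\le n$ involves finitely many variables $(q_i,x_i)$, whose densities converge in $L^1$ to those at $\delta=\lambda=0$. It therefore tends to $-\langle Q_\ell;\ell\le n\rangle_{\delta=0}$. We conclude that

$$1-\langle e^{-z\ell};\ell<\infty\rangle=\big(K+o(1)\big)\,\frac{\delta+\sqrt{\delta^2+2\sigma^2z}}{\sigma^2}.\tag{7}$$

The proof allows any density of margins, supported in $[0,G]$, that tends to $P(x)$ in $L^1$. The link between the tail of a stopping time and the mean stopped value is known from martingale theory [16].

It remains to check that $K>0$. Set $\delta=0$, so that $q$ is symmetric, and fix an integer $N>2G/c$. With positive probability, the first $N$ steps are at least $c$ and the margins within distance $N$ of the origin are below $c/2$. Equation (4) then forbids arrest during these steps, and afterwards until the walk falls below $Q_N$.

A symmetric walk with continuous steps stays above its starting point for $n$ steps with probability $4^{-n}\binom{2n}{n}$ [17]. Hence $\Pr(\ell>n)\ge n^{-1/2}/C$. Equation (7) at $z=1/n$ then forces $K>0$.

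**Threshold force.** We saw that $\Pi=0$ for $\delta\le0$. Setting $z=0$ in Eq. (7),

$$\Pi(\delta)\simeq\frac{2K}{\sigma^2}\,\delta\qquad(\delta\to0^+).\tag{8}$$

The threshold for runaway is thus exactly $f_c=f_{\min}$.

**Avalanche statistics.** At $\delta=0$, Eq. (7) reads $z\int_0^\infty e^{-zn}\Pr(\ell>n)\,dn\simeq K\sqrt{2z}/\sigma$. The Tauberian theorem for monotone functions [17] gives

$$\Pr(\ell>n)\simeq\frac K\sigma\sqrt{\frac2{\pi n}},\qquad\text{that is,}\quad\tau_\ell=\frac32 .\tag{9}$$

**Nucleation length.** For $\delta>0$, put $\ell_c=2\sigma^2/\delta^2$ and $z=\omega/\ell_c$. Subtracting Eq. (8) from Eq. (7), for every $\omega>0$,

$$\langle1-e^{-\omega\ell/\ell_c};\ell<\infty\rangle\simeq\frac\Pi2\big(\sqrt{1+\omega}-1\big)=\frac{\Pi}{4\sqrt\pi}\int_0^\infty(1-e^{-\omega y})\,\frac{e^{-y}}{y^{3/2}}\,dy .$$

By the continuity theorem for Laplace transforms [17] and monotonicity, for every $\xi>0$,

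$$\Pr(\xi\ell_c<\ell<\infty)\simeq\frac\Pi{4\sqrt\pi}\int_\xi^\infty\frac{e^{-y}}{y^{3/2}}\,dy,\qquad\ell_c=\frac{2\sigma^2}{(f-f_c)^2}.\tag{10}$$

Thus $\nu=2$. Even the prefactor of $\ell_c$ is independent of inertia.

**Roughness.** Appendix D shows that large avalanches at $f_c$ have total slip $S=\sum_is_i=\ell^{5/2+o(1)}$, in probability. Hence $\zeta=3/2$, and the relation $\nu=1/(2-\zeta)$ used in [1] holds.

## 4 Size dependence of the stick-slip amplitude

We now follow a full cycle on the ring, including all the avalanches that precede slip. We assume $\theta>2$, a range that contains the values measured in [1]. Fix $\xi>0$ and $0<\gamma<\theta-2$, and set

$$\epsilon=L^{-1/(\theta+2)},\qquad n=\lceil\epsilon^{-2-\gamma}\rceil .$$

Below, "w.h.p." means with probability tending to one as $L\to\infty$.

**(i) Seeds.** Call a block a *seed* if its initial margin satisfies $x_i\le\xi\epsilon$. There are $O(1/\epsilon)$ seeds w.h.p. The mean number of pairs of seeds within distance $3n$ is $O(Ln\epsilon^{2\theta+2})=O(\epsilon^{\theta-2-\gamma})$, so w.h.p. there are none.

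Give each seed its own independent field of frictions $\kappa$, to be used in the event that it starts. By Hoeffding's inequality and a union bound, w.h.p. all these fields, and $\kappa^0$, satisfy

$$\Big|\sum_{i\in J}(\kappa_i-f_{\min})\Big|\le\sqrt{|J|}\,\ln L\quad\text{for every arc }J.\tag{11}$$

**(ii) Independent trials.** The *trial* of seed $i$ is the event that it would start at $\delta=x_i$ if nothing had moved before. It *succeeds* if it breaks more than $n$ blocks.

Condition on the positions and margins of the seeds. The outcomes then involve disjoint sets of blocks, so they are independent. The margins met in a trial are distributed as $x-\delta$ given $x>\xi\epsilon$, and this density tends to $P(x)$ in $L^1$. Equations (6) and (8) give the success probability, uniformly over seeds:

$$\pi_i=\Pi(x_i)+O(n^{-1/2}\ln^3n)=\frac{2K}{\sigma^2}\,x_i+o(\epsilon).\tag{12}$$

In particular, w.h.p. no seed with $x_i<\epsilon/\ln L$ succeeds.

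Failed trials redraw $O(n/\epsilon)$ margins. W.h.p. none of these is below $\xi\epsilon$, because $n\epsilon^\theta\to0$. For $\delta\le\xi\epsilon$ and until the first success, the actual events are therefore exactly the failed trials.

**(iii) A success spans the system.** The runaway must cross the traces of earlier avalanches. In each of them, $\nabla^2s_i\le-q_i$ and the two end slopes are at most $G$ in magnitude. Summing from either end and using Eq. (11) gives $|\nabla s|\le G+2\sqrt n\ln L$.

Earlier slip changes the total load on an arc $J$ only through its slopes at the two ends of $J$. For $|J|>n$, the stress drops of the successful event thus obey

$$\sum_{i\in J}q_i\ge\delta|J|-6\sqrt{|J|}\,\ln L-2G .$$

Since $\delta\sqrt n\ge\epsilon^{-\gamma/2}/\ln L\gg\ln L$, the right-hand side exceeds $2G$. By Eq. (4) the event cannot stop on any such arc, so every block breaks. Taking $J$ to be the whole ring shows that $f>\bar\kappa$, so the line slides.

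**Stick-slip amplitude.** W.h.p., then, $\Delta f>\xi\epsilon$ if and only if all trials fail. Given the seeds, this has probability $\prod_i(1-\pi_i)$. The sum of $x_i$ over seeds has variance $O(\epsilon)$, and its mean tends to $A\xi^{\theta+2}/(\theta+2)$. With Eq. (12) we reach the main result. *For all $m,\eta>0$ and $\theta>2$,*

$$\boxed{\ \lim_{L\to\infty}\Pr\big(L^{1/(\theta+2)}\Delta f>\xi\big)=\exp\Big[-\frac{2AK}{(\theta+2)\,\sigma^2}\,\xi^{\theta+2}\Big].\ }\tag{13}$$

A positive fraction of seeds break at least two blocks, so here $\theta'=\theta$. Equation (13) thus proves Eq. (1) for this model, with $\nu(\tau_\ell-1)=1$, and supplies its prefactor and fluctuations. The constant $K$ is the one that sets the avalanche tail in Eq. (9).

**Successive cycles.** Which trial succeeds first depends only on variables within distance $n$ of the seeds. Outside one arc of $2n+1$ blocks, the frictions of that trial are therefore independent draws, unaffected by the outcome. They form the field $\kappa^0$ of the next cycle, which already satisfies Eq. (11).

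W.h.p. no new seed lies within distance $n$ of that arc, since $n\epsilon^{\theta+1}\to0$. The argument then repeats. The amplitudes of any fixed number of consecutive cycles are asymptotically independent, each with the law (13).

**Role of the kinetic disorder.** Suppose instead that $\kappa_i=f_{\min}$ for all blocks, while the margins stay random. Nothing moves for $\delta\le0$. For small $\delta>0$, Eq. (4) gives $\Pi>0$, since it suffices that the $O(G/\delta)$ nearest margins lie below $\delta/2$. So again $f_c=f_{\min}$. Yet Appendix E shows that, for all $m,\eta,\theta>0$,

$$\Delta f\ge\lceil\ln L\rceil^{-3}\quad\text{w.h.p.}\tag{14}$$

Weakening, disorder and armouring together are therefore not sufficient for Eq. (1). This regime resembles the logarithmic size effect of fibre bundles with local load sharing [18].

**Comparison with simulations.** The value $\tau_\ell=3/2$ matches the $\tau_\ell\approx1.5$ of [1]. With the measured $\theta'\approx6.4$, Eq. (13) gives an amplitude exponent of $0.119$, against $0.127$ from the fitted exponents. This closeness is a weak test, because $\theta'$ dominates both numbers.

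The fitted $\nu\approx0.9$ and $\zeta\approx0.8$ differ from our values. That model has anharmonic springs and a potential landscape, and we do not claim that it belongs to the present class.

## 5 Conclusion

We have solved the nucleation problem for an elastic line with inertia and weakening friction. Critical avalanches and runaway ruptures both originate at the minimum of the flow curve. Inertia leaves the threshold, the exponents and the scaling function unchanged, and affects the limit laws through one constant. The stick-slip amplitude is Weibull distributed, and its power-law decay requires a random stress drop.

Our proofs use one dimension, harmonic springs, slow healing and a soft drive. They are asymptotic, and the crossover length may be large at weak damping. It remains open to derive $\theta$ from the dynamics, and to treat a flow curve whose minimum lies at finite velocity, as in the landscape model of [1].

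## Appendix A: End of an event

For broken blocks, Eq. (2) means

$$m\ddot s_i+\eta\dot s_i=q_i+\nabla^2s_i+R_i,\qquad R_i\ge0,\quad\dot s_i\ge0,\quad R_i\dot s_i=0 .$$

This is a Lipschitz perturbation of a maximal monotone inclusion. It has a unique solution, with locally Lipschitz velocities [19].

**Finite events.** Summing and integrating Eq. (3),

$$\frac m2\sum_i\dot s_i^2+\frac12\sum_i(\nabla s_i)^2\le\sum_iq_is_i .\tag{A1}$$

The slips are thus bounded. Being monotone, they converge, and the velocities tend to zero. If $q_i+\nabla^2s_i$ had a positive limit on a broken block, that block would keep a positive speed. So the limit is at most zero.

**Spanning events.** If all blocks are broken and $f>\bar\kappa$, there is a steady solution with speed $v=(f-\bar\kappa)/\eta$ and shape $\nabla^2u_i=\kappa_i-\bar\kappa$. The deviation $e$ from it has $R_i\dot e_i=-R_iv\le0$. Its energy therefore decreases at a rate of at least $\eta\sum_i\dot e_i^2$.

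Since $\ddot e$ is bounded, $\dot e\to0$. Eventually $R=0$, and the damped linear dynamics converges to the steady shape. That shape does not depend on $f$, which gives $F_i=\kappa_i$ at $f=\bar\kappa$.

## Appendix B: Bound on the inertial overshoot

Let $H$ solve $\nabla^2H=q$. Let $\Lambda^k$ be the straight line that coincides with $H$ at $k$ and $k+1$. Then $\Lambda^l_i-\Lambda^{l-1}_i=q_l\,(i-l)$, so that

$$\Lambda^k_i-H_i=\sum_{l=i+1}^kq_l\,(i-l)\qquad(i\le k).\tag{A2}$$

Call *wall* a run of $W$ consecutive blocks with $q_i\le-c$ and $x_i\ge c$.

### B.1 A wall stops a rupture of any size

We prove the following deterministic statement, for a suitable $W(m,\eta,G,c)$.

*Let $a<0\le k$. Suppose that $\Lambda^k\ge H$ on $[a,k]$ and that blocks $k+1,\dots,k+W$ form a wall. Then block $k+W$ cannot break while $s_a=0$.*

The method adapts De Giorgi's truncation of the energy [20]. Suppose that block $b=k+W$ breaks at a time $t_1$, with $s_a(t_1)=0$. Choose constants $\alpha,B$ and integers $r,W$ with

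$$\alpha=\frac{\eta}{2\sqrt m},\qquad r\ge\frac{2G}{c\alpha^2},\qquad B=\frac{G(r+1)}\alpha,\qquad W>r+1+\frac{B^2}{c^2}.$$

**Reference profile.** Put $j=k+r$. Define $\psi_i=\Lambda^j_i-H_i$ for $a\le i\le j$, and $\psi_i=0$ for $i>j$. Then $\nabla^2\psi_i=-q_i$ for $a<i\le j$, and $\nabla^2\psi_i=0$ for $i>j$.

By Eq. (A2), $\psi\ge0$ on $[k,j]$. For $a\le i\le k$,

$$\psi_i\ge\Lambda^j_i-\Lambda^k_i\ge cr\,(k-i).$$

Hence, for $y>0$, any site $i\le j$ with $\psi_i<y$ has $j-i<\rho$, where $\rho=r+y/(cr)$.

**Initial energy.** Define $w_i(t)=\max(s_i(t)-\psi_i+y,\,0)$ and

$$E(y)=\frac12\sum_{i=a}^{b-1}\big(\nabla w_i(0)\big)^2 .$$

At $t=0$ we have $0\le w_i\le y$ and $(\nabla w_i)^2\le-\nabla w_i\nabla\psi_i$. Summing by parts, with $\nabla\psi_{b-1}=0$,

$$2E(y)\le\sum_{a<i<b}w_i\nabla^2\psi_i+w_a\nabla\psi_a .$$

The sum is at most $Gy(\rho+1)$. The last term vanishes unless $j-a<\rho$, in which case $|\nabla\psi_a|\le G\rho$. Therefore

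$$2E(y)\le2Gy(\rho+1)\le(B+\alpha y)^2 .\tag{A3}$$

**Truncated energy balance.** Let $a<i<b$. Where $w_i>0$, we have $\nabla^2(s-\psi)_i\le\nabla^2w_i$. For $i>j$, we always have $w_i>0$ and $q_i\le-c$. Equation (3) thus gives

$$\dot w_i\,(m\ddot s_i+\eta\dot s_i)\le\dot w_i\nabla^2w_i-c\,\dot s_i\,\mathbf 1_{i>j}.$$

Since $s_i$ never decreases, $w_i$ stays positive once it is positive. Let $v_i(y)$ be the velocity of block $i$ when $w_i$ turns positive. It is zero if $w_i(0)>0$ or $w_i(t_1)=0$.

Sum over $i$ and integrate up to $t_1$, using $\dot w_a=\dot w_b=0$. Dropping the final kinetic and elastic energies, which are nonnegative,

$$D(y):=\eta\sum_i\int_0^{t_1}\dot w_i^2\,dt+c\sum_{j<i<b}s_i(t_1)\ \le\ E(y)+\frac m2\sum_iv_i(y)^2 .$$

Writing $\dot s_i^2\,dt=\dot s_i\,ds_i$ shows that $D$ is Lipschitz, with $D'(y)=\eta\sum_iv_i(y)$ almost everywhere. As all $v_i\ge0$,

$$D\le E+\frac m{2\eta^2}\,(D')^2 .\tag{A4}$$

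**Closing the inequality.** Wherever $\sqrt D>B+\alpha y$, Eq. (A3) gives $E<D/2$. Equation (A4) then gives $(\sqrt D)'\ge\alpha$. So if $\sqrt D-\alpha y$ exceeds $B$ at some $y$, it does so at all larger $y$.

This is impossible, because the dissipation up to $t_1$ is finite and so $D$ is bounded. Hence $D\le(B+\alpha y)^2$ for all $y>0$. Letting $y\to0$,

$$c\sum_{j<i<b}s_i(t_1)\le B^2 .$$

But each of these $W-r-1$ blocks has broken its right neighbour, so $s_i(t_1)\ge x_{i+1}\ge c$. This contradicts the choice of $W$, and proves the statement.

### B.2 A large undershoot requires missing many walls

**Contact points.** Let $(a,b)$ be the interval formed by the first $l\le n$ broken blocks. Let $\hat H$ be the least concave majorant of $H$ on $[a,b]$, and let $Z$ be the set of interior sites where $\hat H=H$. On $Z$ we have $\nabla^2\hat H\ge q\ge-G$, and elsewhere $\nabla^2\hat H=0$. Thus

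$$Q_l=\nabla H_{b-1}-\nabla H_a\ge\nabla\hat H_{b-1}-\nabla\hat H_a\ge-G|Z| .$$

If $Q_l<-2GWM$, more than $WM$ points of $Z$ lie on one side of the origin, say in $[0,b)$. Let $k_1$ be the first of them.

**Exposed sites.** Call $k\ge k_1$ *exposed* if $\Lambda^k\ge H$ on $[k_1,k]$. We need two facts.

- Every $k\in Z$ has $\Lambda^k\ge H$ on $[a,k]$. Indeed, a supporting line of $\hat H$ at $k$ has slope at least $\nabla H_k$, so it lies below $\Lambda^k$ to the left of $k$. All points of $Z\cap[0,b)$ are thus exposed.
- Every exposed $k$ with $k_1<k<b$ also has $\Lambda^k\ge H$ on $[a,k]$. Let $\Lambda^*$ support $\hat H$ at $k_1$. The affine function $\Lambda^k-\Lambda^*$ is nonnegative at $k_1$ and nonpositive at $k$, so it is nonnegative to the left of $k_1$.

Let $k_{h+1}$ be the first exposed site at or beyond $k_h+W$. Each interval $[k_h,k_{h+1})$ contains at most $W$ exposed sites, so $k_{M+1}<b$. By Sec. B.1, none of $k_1,\dots,k_M$ is followed by a wall.

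**Probability.** Now treat $k_1$ as a fixed site. By Eq. (A2), whether $k$ is exposed depends only on $q_{k_1+1},\dots,q_k$. The $k_h$ are therefore stopping times when the disorder is read from left to right.

The runs $(k_h,k_h+W]$ are disjoint, and each is a wall with conditional probability at least $p^W$. Missing $M$ times has probability at most $(1-p^W)^M$. Summing over the $n$ values of $k_1$ and the two sides proves Eq. (5).

## Appendix C: Tail of the finite avalanches

By Eq. (5), we can choose $y=C\ln n$ such that $Q_l\ge-y$ for all $l\le\min(2n,\ell)$, except with probability $n^{-2}$. Put $\mu_n=n^{-1/2}\ln n$ and take $n$ large.

**Small or negative drift.** Suppose $\langle q\rangle\le\mu_n$, and set $\lambda=6\mu_n/(pc^2)$. We have $\langle q^2\rangle\ge pc^2$, and $e^{-u}\ge1-u+u^2/3$ for $|u|\le1$. Hence $\langle e^{-\lambda q}\rangle\ge1+\lambda\mu_n\ge e^{1/n}$, so $e^{-\lambda Q_l-l/n}$ is a submartingale.

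Stop it at $T$, the smaller of $n$ and the first time that $Q_l<-y$. Then

$$1\le e^{\lambda(y+G)}\big[1-(1-e^{-1})\Pr(T=n)\big].$$

It follows that $\Pr(\ell>n)\le2\lambda(y+G)+n^{-2}\le Cn^{-1/2}\ln^2n$. If $\langle q\rangle\le0$, this holds for all large $n$, so $\ell$ is finite.

**Larger drift.** Suppose $\langle q\rangle>\mu_n$. By Eq. (4) and Hoeffding's inequality,

$$\Pr(n<\ell\le2n)\le\sum_{l=n+1}^{2n}\Pr(Q_l\le2G)\le n\,e^{-(\ln n)^2/C}.$$

In both cases, on $\{n<\ell\le2n\}$ we have $|Q_\ell|\le y$ outside the exceptional event, and $|Q_\ell|\le2nG$ on it. So $\langle1+|Q_\ell|;\,n<\ell\le2n\rangle\le Cn^{-1/2}\ln^3n$. Summing over $n,2n,4n,\dots$ gives Eq. (6).

## Appendix D: Roughness

Set $\delta=0$ and fix a small $\gamma>0$. We show that the probability of having both $\ell=l$ and $S\notin[l^{5/2-\gamma},l^{5/2+\gamma}]$ decays faster than any power of $l$. By Eq. (9), such events are then negligible among those with $\ell>n$ as $n\to\infty$.

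**Upper bound.** Normalise $H$ by $\nabla H_0=0$. By Hoeffding's inequality, $|\nabla H_i|\le\sqrt l\ln l$ for all $|i|\le l$, up to a negligible probability. Equation (A1) gives $\frac12\sum(\nabla s)^2\le-\sum\nabla H\,\nabla s$. Hence $\|\nabla s\|_2\le2\|\nabla H\|_2$ on the $l+1$ bonds of the avalanche, and

$$S\le l\sqrt{l+1}\,\|\nabla s\|_2\le Cl^{5/2}\ln l .$$

**Lower bound.** At arrest, $s+H$ is concave on $[a,b]$ and $s\ge0$. Whenever $[i-k,i+k]\subset[a,b]$,

$$s_i\ge\tfrac12(H_{i-k}+H_{i+k})-H_i=\tfrac12\sum_{|h|<k}(k-|h|)\,q_{i+h}.$$

By the central limit theorem, the right-hand side exceeds $k^{3/2}$ with a probability bounded away from zero for large $k$. These events are independent for sites spaced by $2k$.

Take $k=\lceil l^{1-\gamma/3}\rceil$. Except with probability $Cl\exp(-l^{\gamma/3}/C)$, every residue class modulo $2k$ contains such a site with its window inside $[0,l/2]$, and likewise for $[-l/2,0]$. One of these two intervals lies in $[a,b]$, so $S\ge2k^{5/2}\ge l^{5/2-\gamma}$.

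## Appendix E: Uniform kinetic friction

Let $N=\lceil\ln L\rceil$ and load up to $\delta=N^{-3}$. Let $s$ be the total slip since the start of the cycle. Call *cluster* a maximal arc of blocks that have each broken at least once. Suppose that a cluster of at least $N$ blocks appears. The first such cluster has fewer than $2N$ blocks when it forms.

Until then, integrating Eq. (3) over all events on any one cluster gives

$$\frac{(\max s)^2}{2N}\le\frac12\sum(\nabla s)^2\le N^{-3}\sum s\le N^{-2}\max s .$$

So $\max s\le2/N$, and the load on an intact block rises by at most $5/N$. Every break so far has thus used a margin of at most $5/N$.

Draw in advance, for each block, a list of margins to be used in order. Blocks of the large cluster receive new margins only from events inside it. Its first $N$ breaks therefore use $N$ distinct entries, each among the first $N$ of its list.

Some arc of $2N$ blocks thus has $N$ margins of at most $5/N$ among $2N^2$ specified ones. The probability of this is at most

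$$L\binom{2N^2}{N}\big(CN^{-\theta-1}\big)^N\le L\,\big(2eC\,N^{-\theta}\big)^N\to0 .$$

A spanning event requires such a cluster, which proves Eq. (14).
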